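\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
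\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The third Betti number of Fano 3-folds with an anticanonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a terminal Fano 3-fold with an anticanonical pencil of Du Val K3 surfaces has third Betti number at most 480, and that this bound is optimal. We deduce this from an inequality between Hodge numbers and weights of cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

The third Betti number is one of the basic invariants of a Fano 3-fold $X$. For smooth $X$ it is twice the dimension of the intermediate Jacobian, and it governs the number of moduli. The classification of smooth Fano 3-folds gives $b_3(X)\le 104$, with equality for the sextic double solid (see \cite{IP}). Namikawa's smoothing theorem \cite{Namikawa} extends this bound to Gorenstein terminal singularities.

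The Minimal Model Program also produces Fano 3-folds with non-Gorenstein terminal singularities, and these are not classified. They form a bounded family \cite{Kawamata,KMMT}, so $b_3$ has a maximum, but the proofs do not identify it. Riemann--Roch yields an explicit list of candidate Hilbert series \cite{ABR,grdb}. However, the Hilbert series does not determine $b_3$: the Tom and Jerry families of \cite{BKR} share Hilbert series and have different Euler numbers. What is known comes from equations. For weighted hypersurfaces one uses the Jacobian ring \cite{IanoFletcher}. Brown and Fatighenti \cite{BF} compute the Hodge numbers of the standard families in codimension at most 3, and of some families in codimension 4. To our knowledge, no sharp bound valid in arbitrary codimension was known.

In the Main Theorem \ref{main} we find the maximum of $b_3$ among all terminal Fano 3-folds with $h^0(-K_X)\ge 2$ whose general anticanonical divisor has Du Val singularities. It is 480. We make no assumption on the Picard rank, the Fano index, the codimension or $\Q$-factoriality. The Du Val condition is the one predicted by Reid's general elephant conjecture. Our method says nothing when $h^0(-K_X)\le 1$.

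We regard an anticanonical pencil as a rational curve in a moduli space of lattice polarised K3 surfaces. A large $b_3$ forces this curve to move in a large family, and a cusp form limits the size of such a family. The deformation theory follows Beauville \cite{Beauville}, and the reduction to quotient singularities is a theorem of Sano \cite{Sano}. Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{BKPS} first restricted Borcherds' form $\Phi_{12}$ to families of K3 surfaces. Kond\=o \cite{Kondo} and Gritsenko, Hulek and Sankaran \cite{GHS} used the resulting cusp forms to study the canonical class of the moduli space. Our Lemma \ref{local} plays the role of the Reid--Tai estimates of \cite{GHS}.

Section \ref{input} constructs the family of curves and Section \ref{proof} proves Theorem \ref{main}. Section \ref{examples} lists cases of equality. In Section \ref{hilbert} we turn the result into a bound that can be read off from the degree and the basket of $X$.

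\section{The Main Theorem}

All varieties are complex. By a \emph{Fano 3-fold} we mean a projective 3-fold $X$ with terminal singularities and $-K_X$ ample. Its \emph{genus} is $g=h^0(-K_X)-2$, and an \emph{elephant} is a member of $|-K_X|$.

\begin{definition}
We say that $X$ \emph{has a K3 pencil} if $g\ge 0$ and the general elephant has at worst Du Val singularities. For an elephant $S$, the pair $(X,S)$ is \emph{quasi-smooth} if $X$ and $S$ are smooth outside finitely many points, at each of which the pair is analytically the quotient of $(\C^3,\{x_1=0\})$ by an action of type $\tfrac1r(1,a,r-a)$.
\end{definition}

Let $(X,S)$ be quasi-smooth. The minimal resolution $\tS$ of $S$ is a K3 surface. Let $N\subset H^2(\tS,\Z)$ be the smallest primitive sublattice containing the exceptional curves and the image of $H^2(X,\Z)$, and put
\[
T=N^\perp,\qquad \rho=\rk N,\qquad n=20-\rho,\qquad d=|\det N| .
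\]
The signatures of $N$ and $T$ are $(1,\rho-1)$ and $(2,n)$. Let $\cD\subset \PP(T\otimes\C)$ be the component of the period domain containing the period of $\tS$. Let $\Gamma$ be the group of isometries of $T$ that preserve $\cD$ and act trivially on $T^*/T$.

For $n\ge1$, a \emph{cusp form of weight $w$ and character $\det$} is a holomorphic function $G$ on the affine cone over $\cD$ which is homogeneous of degree $-w$, satisfies $G(\gamma z)=\det(\gamma)G(z)$ for $\gamma\in\Gamma$, and vanishes on the Baily--Borel boundary. The last condition means that its Fourier expansions at the $0$-dimensional cusps only involve exponents in the open positive cone.

\begin{definition}
A \emph{companion} of $N$ is an even positive definite lattice $W$ of rank $\rho+6$ such that $W(-1)$ and $N$ have isomorphic discriminant forms. We write $R(W)$ for its number of roots, that is, of vectors of square 2.
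\end{definition}

Companions exist and form one genus, by \cite[Corollaries 1.10.2 and 1.9.4]{Nikulin}.

\begin{theorem}\label{main}
Let $X$ be a Fano 3-fold of genus $g$ that has a K3 pencil.
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item\label{A} We have $b_3(X)+2g\le 480$. A quasi-smooth hypersurface $X_{42}\subset\PP(1,1,6,14,21)$ has $b_3=480$.
\item\label{B} Suppose that $(X,S)$ is quasi-smooth. If $\rho=20$, then $h^{1,2}(X)+g\le 4$. If $\rho\le 19$ and $\Gamma$ has a non-zero cusp form of weight $w$ and character $\det$, then
\[
h^{1,2}(X)+g\le \max\{4,\;w+\rho-22\}.
\]
\item\label{C} Suppose that $(X,S)$ is quasi-smooth, and let $W$ be any companion of $N$. If $R(W)>0$, then
\[
h^{1,2}(X)+g\le\max\{4,\;\tfrac12R(W)+\rho-10\}.
\]
If $R(W)=0$, then $h^{1,2}(X)+g\le\rho+14$.
\end{enumerate}
\end{theorem}

\section{The family of pencils}\label{input}

\subsection{Reduction to quasi-smooth pairs}

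\begin{lemma}\label{smoothing}
If $X$ has a K3 pencil, there is a quasi-smooth pair $(X',S')$, with $X'$ a Fano 3-fold of the same genus, such that $b_3(X)\le b_3(X')=2h^{1,2}(X')$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.9]{Sano}, a Fano 3-fold with a Du Val elephant has a simultaneous $\Q$-smoothing. This is a deformation of the pair over a disc whose general fibre $(X',S')$ is quasi-smooth. The index 1 cover of a terminal point is smooth or an isolated hypersurface singularity \cite{YPG}, and the deformation lifts to it. Thus $\chi(-K)$ is constant in the family, and it equals $h^0(-K)$ by Kawamata--Viehweg vanishing.

Near each singular point of $X$, the nearby fibre is a finite quotient of a space homotopic to a bouquet of 3-spheres. Its second rational cohomology vanishes, so $H^3(X,\Q)\to H^3(X',\Q)$ is injective. Finally, $X'$ has quotient singularities, so $H^3(X')$ is pure, and $h^{0,3}(X')=0$.
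\end{proof}

From now on $(X,S)$ is quasi-smooth and $g\ge 0$. We abbreviate $h^{1,2}(X)$ to $h$.

\subsection{Deformations of the pair}

The complement $V=X\setminus S$ is smooth and affine. Let $\Omega$ be a non-zero 3-form on $X$ with a simple pole along $S$. The next lemma is the orbifold version of the computation in \cite{Beauville}.

\begin{lemma}\label{kuranishi}
The Kuranishi space of $(X,S)$ is smooth of dimension $h+n$. The class of $\Omega$ defines an immersion of it into $\PP(H^3(V,\C))$, and the period of $\tS$ defines a submersion to $\cD$.
\end{lemma}

\begin{proof}
View $X$ as a smooth Deligne--Mumford stack and $S$ as a smooth divisor in it. The Hodge theory of such pairs is developed in \cite{Steenbrink}. Contraction with $\Omega$ identifies $T_X(-\log S)$ with $\Omega^2_X(\log S)$. Hence the obstruction space is $\Gr_F^2H^4(V)$, which vanishes because $V$ is affine, and the tangent space is $\Gr_F^2H^3(V)$. The Gysin sequence reads
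\[
0\to H^3(X,\Q)\to H^3(V,\Q)\to (T\otimes\Q)(-1)\to 0 .
\]
So $\Gr_F^2H^3(V)$ has dimension $h+n$, and $F^3H^3(V)$ is spanned by $\Omega$. The derivative of the line $F^3$ is contraction with $\Omega$, which is an isomorphism from the tangent space onto $\Hom(F^3,F^2/F^3)$. This proves the immersion. Taking residues proves the submersion.
\end{proof}

\subsection{The variation of Hodge structure}

The anticanonical pencils containing $S$ form a $\PP^g$, and sections of $-K_X$ extend to deformations because $H^1(-K_X)=0$. So the triples consisting of $X$, $S$ and such a pencil form a smooth family of dimension $h+n+g$. It is algebraisable, since $-K_X$ is ample. Let $B$ be a small ball around a general point of its base, so that
\begin{equation}\label{dimB}
\dim B=h+n+g .
\end{equation}
By generality, the constructions below can be done in families over $B$ and are topologically trivial there. We usually omit $b\in B$ from the notation.

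Write the pencil as $\{S_t\}_{t\in\PP^1}$ with $S_\infty=S$, so that $t$ is a regular function on $V$. Let $\Sigma^+\subset\Aff^1$ be the finite set of $t$ for which $(X,S_t)$ is not quasi-smooth. Resolve the graph of the pencil without changing its smooth locus, to obtain
\[
X\longleftarrow Y\stackrel{\pi}{\longrightarrow}\PP^1,\qquad Y_t=\tS_t\ \text{ for }t\notin\Sigma^+ .
\]
The pair $(X,S)$ is purely log terminal and $K_X+S\sim0$, so its discrepancies are non-negative integers. Therefore the only pole of $\Omega$ on $Y$ is a simple pole along $Y_\infty$.

The monodromy of $\pi$ fixes $N$ pointwise. This is clear for classes coming from $X$. The exceptional curves over a point $\tfrac1r(1,a,r-a)$ form a chain of length $r-1$. For $r>2$ the chain cannot be reversed, because its ends are distinguished by the characters $a$ and $r-a$. Since $T^*/T\cong N^*/N$, we obtain a variation of Hodge structure $\TT$ with fibre $T$ and monodromy in $\Gamma$. It extends over the points with trivial local monodromy. Let $\Sigma\subset\Sigma^+$ be the set of the remaining points, and let $\gamma_s\ne1$ be the local monodromy at $s\in\Sigma$. Denote the three Hodge bundles of $\TT$ by $\cL$, $\cH$ and $\cL^{-1}$; their ranks are $1$, $n$ and $1$.

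We recall some consequences of \cite{Schmid}. Let $u$ be a coordinate at $s\in\PP^1$. After a base change $u=\tau^m$ the monodromy is unipotent, and the Hodge bundles have canonical extensions. Let $\cE$ be a bundle built from them by tensor operations. For a meromorphic section $\sigma$ of $\cE$, let $\ord_s\sigma$ be $1/m$ times its order of vanishing in the canonical extension. Then:
\begin{itemize}
\item The Hodge norm of $\sigma$ is $|u|^{\ord_s\sigma}$ up to powers of $|\log |u||$. For $\cE=\cL$ the power is non-negative, so $\sigma$ is square integrable at $s$ if and only if $\ord_s\sigma>-1$.
\item The sections of non-negative order form a vector bundle $\cE_0$ on $\PP^1$. The orders of an adapted local basis lie in $[0,1)$. We call them the \emph{exponents} of $\cE$ at $s$.
\item The \emph{parabolic degree} of $\cE$ is $\deg\cE_0$ plus the sum of all exponents. It equals the sum of the orders of any non-zero rational section of $\det\cE$.
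\item The exponents of $\cL\oplus\cH\oplus\cL^{-1}$ at $s$ are the $x\in[0,1)$ for which $e^{2\pi ix}$ is an eigenvalue of $\gamma_s$, counted with multiplicity.
\end{itemize}

Let $\lambda\ge0$ be the parabolic degree of $\cL$. That of $\cH$ is 0, since $\cH$ is self-dual. Write $\Omega=\omega\wedge dt$, where $\omega$ is a section of $\cL$, and set $\alpha_s=-\ord_s\omega$.

\begin{lemma}\label{height}
We have $0\le\alpha_s<1$ for all $s\in\Aff^1$, and $\lambda+\sum_{s\in\Sigma}\alpha_s=1$. Up to a scalar, $\omega$ is determined by $(\PP^1,\infty,\TT)$.
\end{lemma}

\begin{proof}
As $\Omega$ is holomorphic near $Y_s$, it is square integrable there, so $\alpha_s<1$. If $\alpha_s<0$, then $\Omega/(t-s)$ is square integrable on $Y$, hence holomorphic. This contradicts $h^{3,0}(Y)=0$. In particular $\alpha_s=0$ for $s\in\Aff^1\setminus\Sigma$, where it is an integer. Moreover $\ord_\infty\omega=1$. Adding all the orders gives the formula. Finally, any rational section of $\cL$ with order greater than $-1$ on $\Aff^1$ and order at least 1 at $\infty$ is $\omega$ times a regular function on $\PP^1$.
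\end{proof}

\subsection{A Torelli statement}

\begin{proposition}\label{torelli}
Let $D\to B$ be a holomorphic map from a disc, along which $(\PP^1,\infty,\TT)$ is a constant family. Then the map is constant.
\end{proposition}

\begin{proof}
After an affine change of $t$, the variation $\TT$ does not depend on the point of $D$. By Lemma \ref{height} we can rescale $\Omega$ so that the same is true of $\omega$.

We first show that the periods of $\Omega$ on $Y'=Y\setminus Y_\infty$ are constant. Let $\xi\in H^3(Y',\C)$ be the derivative of $[\Omega]$ along $D$, and let $Z=\pi^{-1}(\Sigma^+)$. We have
\[
H^3(Y'\setminus Z,\C)=H^1(\Aff^1\setminus\Sigma^+,R^2\pi_*\C),
\]
and here $[\Omega]$ is the class of the $\TT$-valued 1-form $\omega\,dt$, which is constant. So $\xi$ is Poincar\'e dual to a class $z\in H_3(Z,\C)$. Since $\dim Z=2$, we have $F^3H^3(Z)=0$. Thus $\int_{z'}\Omega$ vanishes identically on $D$ for every $z'\in H_3(Z)$. Differentiating, we get $z\cdot z'=0$ in $Y$.

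The image of $H_3(Z)$ in $H_3(Y)$ is a Hodge substructure, and the intersection form polarises $H_3(Y)$ because $H^1(Y)=0$. So the form is non-degenerate on this image. It follows that $z$ vanishes in $H_3(Y,\C)$, and $\xi=0$.

As $V\subset Y'$, Lemma \ref{kuranishi} now shows that $(X,S)$ is constant along $D$. Hence so are $\Omega$ and its residue $\omega_S$. If $g=0$ we are done.

Suppose that $g>0$. The pencil is determined by the divisor it cuts on $S$. These divisors form a complete linear system, as $H^1(\mathcal O_X)=0$. Let $C\subset\tS$ be the moving part of this divisor. It is smooth, possibly disconnected, by \cite[Corollary 3.2]{SaintDonat} and Bertini's theorem. Outside finitely many points of $C$, the map $Y\to X$ is the ordinary blow-up of $C$, with exceptional divisor $C\times\PP^1$.

Take a 1-cycle $\delta$ on $C$ avoiding these points, and a 2-chain $\sigma$ on $\tS$ with boundary $\delta$. Let $\Delta$ be a small disc around $\infty$. The tube $\sigma\times\partial\Delta$ and the chain $\delta\times(\PP^1\setminus\Delta)$ glue to a 3-cycle in $Y'$. The second chain lies in a divisor, so the period of $\Omega$ on this cycle is $\pm2\pi i\int_\sigma\omega_S$. Its derivative along $D$ is $\pm2\pi i\int_\delta\iota_\nu\omega_S$, where $\nu$ is the normal vector field describing the motion of $C$. So all periods of the holomorphic 1-form $\iota_\nu\omega_S$ on $C$ vanish. Therefore $\nu=0$, and the pencil is constant.
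\end{proof}

\section{Counting parameters and proof of the Main Theorem}\label{proof}

We prove part \ref{B} first, and then derive \ref{C} and \ref{A} from it.

\subsection{Proof of \ref{B}}

We begin with pencils whose period map is constant. This includes the case $\rho=20$.

\begin{lemma}\label{isotrivial}
If the period map of $\TT$ is constant on $\PP^1$ for every $b\in B$, then $h+g\le4$.
\end{lemma}

\begin{proof}
Here $\lambda=0$, and the monodromy preserves the period line. If $n\ge1$, these lines fill an open subset of $\cD$ as $b$ varies, by Lemma \ref{kuranishi}. So the monodromy is $\pm1$. If $n=0$, it consists of rotations of a definite lattice of rank 2. In both cases each $\gamma_s$ acts on $\cL$ by a non-trivial root of unity of order at most 6. Hence $\frac16\le\alpha_s<1$ for $s\in\Sigma$, and Lemma \ref{height} gives $2\le|\Sigma|\le6$.

The triple $(\PP^1,\infty,\TT)$ depends only on a point of $\cD$ and on $\Sigma$ up to affine transformations. By Proposition \ref{torelli}, $\dim B\le n+|\Sigma|-2\le n+4$. We conclude by \eqref{dimB}.
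\end{proof}

We may now assume that the period map is non-constant for all $b\in B$. Let $\cE=\Hom(\cL,\cH)$, the pull-back of the tangent bundle of $\cD$. It has rank $n$ and parabolic degree $-n\lambda$. Let $a_s\ge0$ be the sum of its exponents at $s$.

\begin{proposition}\label{count}
We have $h+g\le\sum_{s\in\Sigma}(1-a_s)-n\lambda-2$.
\end{proposition}

\begin{proof}
By the nilpotent orbit theorem \cite{Schmid}, the derivative of the period map sends vector fields on $\PP^1\times B$ that are tangent to $\Sigma$ to sections of $\cE_0$. In particular, for each $b$ it gives an injection of $\Theta=T_{\PP^1}(-\Sigma-\infty)$ into $\cE_0$. Let $\cN$ be the cokernel, including any torsion.

Given $v\in T_bB$, lift it locally along $\PP^1\times\{b\}$ to vector fields tangent to $\Sigma$ and to $\infty$. Two lifts differ by a section of $\Theta$. So their images in $\cE_0$ glue to a section $\kappa_b(v)\in H^0(\PP^1,\cN)$.

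We claim that $\kappa_b$ is injective for general $b$. If $\kappa_b(v)=0$, each local lift has a unique correction that is killed by the derivative of the period map. The corrected lifts glue to a vector field $v+(c+c't)\partial_t$. The conditions on $(v,c,c')$ are linear and depend holomorphically on $b$. Hence, if the claim failed, there would be such a vector field over an open subset of $B$, with $v$ nowhere zero. Its flow preserves $\infty$, $\Sigma$ and $\TT$, contrary to Proposition \ref{torelli}.

By the submersion in Lemma \ref{kuranishi}, the sections $\kappa_b(v)$ generate $\cN$ near $\infty$. So $\cN$ is generically generated by global sections, and $H^1(\PP^1,\cN)=0$. Riemann--Roch gives
\[
h+n+g\le \deg\cE_0-\deg\Theta+(n-1)=\Big(-n\lambda-\sum_{s\in\Sigma}a_s\Big)+(|\Sigma|-1)+(n-1).\qedhere
\]
\end{proof}

Let $G$ be a non-zero cusp form of weight $w$ and character $\det$. By Lemma \ref{kuranishi}, for general $b$ it does not vanish at the period of $\tS$. Then $G(\omega)^2\omega^{\otimes2w}$ is a non-zero single-valued section of $\cL^{\otimes2w}$. Let $2o_s$ be its order at $s\in\PP^1$.

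The period map extends to the Baily--Borel compactification \cite{Borel}. After base change, the automorphic line bundle pulls back to the canonical extension of $\cL$ (see \cite{Mumford}). If $\gamma_s$ has infinite order, then $s$ maps to the boundary. Therefore
\begin{equation}\label{orders}
o_s\ge0\ \text{ for all }s,\qquad o_s>0\ \text{ if $\gamma_s$ has infinite order},\qquad \sum_{s\in\PP^1}o_s=w\lambda .
\end{equation}

\begin{lemma}\label{local}
For every $s\in\Sigma$ we have $1-a_s\le o_s+6\alpha_s$.
\end{lemma}

\begin{proof}
The exponents of $\cL$ and $\cL^{-1}$ are $-\alpha_s$ and $\alpha_s$ modulo $\Z$. Those of $\cE$ are the fractional parts of $\alpha_s+x$, where $x$ runs over the exponents of $\cH$. If $\alpha_s\ge\frac16$ there is nothing to prove.

Suppose that $0<\alpha_s<\frac16$, and let $q\ge7$ be the denominator of $\alpha_s$. There is a reduced fraction $x\in(\frac16,\frac12)$ with denominator $q$. Indeed, take the numerator $(q-1)/2$, $q/2-1$ or $q/2-2$, according as $q$ is odd, divisible by 4, or twice an odd number. Since $\gamma_s$ is defined over $\Z$, all primitive $q$-th roots of unity are eigenvalues of it. So $x$ and $1-x$ are exponents of $\cH$. They contribute $(\alpha_s+x)+(\alpha_s+1-x)>1$ to $a_s$, and the inequality holds.

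Suppose that $\alpha_s=0$. Then $\cE$ and $\cH$ have the same exponents, and these account for all eigenvalues of $\gamma_s$ other than 1. Moreover $o_s$ is the order of the multivalued function $G(\omega)$, whose monodromy is $\det\gamma_s$. There are three cases.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item $\det\gamma_s=-1$. Then $-1$ is an eigenvalue, so $a_s\ge\frac12$. Also $o_s\in\frac12+\Z$, so $o_s\ge\frac12$.
\item $\det\gamma_s=1$ and $\gamma_s$ is not unipotent. Then $\gamma_s$ has a pair of conjugate non-real eigenvalues, or has the eigenvalue $-1$ at least twice. So $a_s\ge1$.
\item $\gamma_s$ is unipotent. Then it has infinite order, and $o_s$ is a positive integer by \eqref{orders}.
\end{enumerate}
In each case $1-a_s\le o_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \ref{B}]
Lemma \ref{isotrivial} covers constant period maps. Otherwise we combine Proposition \ref{count}, Lemma \ref{local}, \eqref{orders} and Lemma \ref{height}:
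\[
h+g\le w\lambda+6(1-\lambda)-n\lambda-2=\lambda\,(w-n-2)+(1-\lambda)\cdot4 .
\]
Since $0\le\lambda\le1$ and $n=20-\rho$, the result follows.
\end{proof}

\subsection{Proof of \ref{C}}

We use two modular forms for the group $\mathrm O^+(\II_{2,26})$ of the even unimodular lattice of signature $(2,26)$. This group has a single $0$-dimensional cusp, where Fourier expansions are indexed by vectors $\ell\in\II_{1,25}$.
\begin{itemize}
\item Borcherds' form $\Phi_{12}$ has weight 12 and character $\det$. Its divisor is the reduced union of the hyperplanes orthogonal to vectors of square $-2$. Its Fourier expansion only involves non-zero isotropic vectors in the closed positive cone \cite{Borcherds,BKPS}.
\item Let $\sum\tau(m)q^m$ be the normalised elliptic cusp form of weight 12. Its additive lift \cite[Theorem 3.1]{Gritsenko} is the cusp form of weight 24 and trivial character
\[
F(z)=\sum_{\ell}\ \sum_{j\mid\ell}j^{23}\,\tau\big(\ell^2/2j^2\big)\,e^{2\pi i(\ell,z)},
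\]
where $\ell$ runs over the open positive cone.
\end{itemize}
The first assertion of the next proposition is the quasi pull-back construction of \cite{BKPS,Kondo,GHS}. We include the argument because we need it for small $n$ too.

\begin{proposition}\label{forms}
Let $\rho\le19$ and let $W$ be a companion of $N$. If $R(W)>0$, then $\Gamma$ has a non-zero cusp form of character $\det$ and weight $12+\frac12R(W)$. If $R(W)=0$, it has one of weight $12$ or $36$.
\end{proposition}

\begin{proof}
Gluing along the discriminant groups gives a primitive embedding $T\subset\II_{2,26}$ with orthogonal complement $W(-1)$. Every $\gamma\in\Gamma$ extends to $\II_{2,26}$ by the identity on $T^\perp$, because $(\gamma-1)T^*\subset T$. Let $r$ run over the roots of $W$ up to sign, and put
\[
\Phi_T(z)=\frac{\Phi_{12}(z)}{\prod_r(r,z)}\bigg|_{z\in T\otimes\C}.
\]
We have divided by exactly those components of the divisor that contain $\cD$. So $\Phi_T$ is holomorphic and non-zero, of weight $12+\frac12R(W)$ and character $\det$.

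Let $e\in T$ be primitive and isotropic. In tube coordinates at $e$, the form $\Phi_T$ is a non-zero constant times the restriction of $(\prod_r\partial_r)\Phi_{12}$. So its Fourier exponents are orthogonal projections $\ell_T$ of non-zero isotropic vectors $\ell=\ell_T+\ell_W$ with $\prod_r(r,\ell)\neq0$. Such an $\ell_T$ is non-zero and lies in the closed positive cone. If $R(W)>0$, then $\ell_W\ne0$, so $\ell_T^2>0$ and $\Phi_T$ is a cusp form. The same conclusion holds if $T$ contains no isotropic plane.

It remains to treat the case where $R(W)=0$ and $T$ contains an isotropic plane. A maximal even overlattice of $T$ is then of the form $U^{\oplus2}\oplus L(-1)$, where $U$ is the hyperbolic plane and $L$ is positive definite of rank at most 17. By Hasse--Minkowski, $L$ embeds in $E_8^{\oplus3}\otimes\Q$. It lies in a maximal even lattice $\Lambda$ of this space, and $\Lambda$ is unimodular because the maximal lattices form one genus. We obtain a second embedding
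\[
T\subset U^{\oplus2}\oplus\Lambda(-1)\cong\II_{2,26},
\]
which need not be primitive. The elements of $\Gamma$ extend as before. So the restriction $F_T$ of $F$ to $\cD$ is a cusp form for $\Gamma$, of weight 24 and trivial character.

The domain $\cD$ contains the domain of $U^{\oplus2}$. There the first Fourier--Jacobi coefficient of $F$ is $\sum\tau(m)q^m$ times the theta series of $\Lambda$. Hence $F_T\ne0$, and $\Phi_TF_T$ is the required form of weight 36.
\end{proof}

Part \ref{C} follows by inserting these weights in part \ref{B}. For $\rho=20$ it follows from \ref{B} directly.

\subsection{Proof of \ref{A}}

By Lemma \ref{smoothing} it is enough to prove $h+g\le240$ for quasi-smooth pairs. By \ref{B} we may assume $\rho\le19$.

Suppose that $\rho\le10$. Then a companion $W$ has rank at most 16. An irreducible simply laced root system of rank at most 16 has Coxeter number at most 30. So $R(W)\le30\cdot16=480$, and \ref{C} gives $h+g\le240$.

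Suppose that $11\le\rho\le19$. By Lemma \ref{siegel} in the Appendix, some companion has fewer than 420 roots. Then \ref{C} gives $h+g\le219$.

The hypersurface $X_{42}$ is treated in Subsection \ref{X42}. \qed

\begin{remark}\label{equality}
If $h+g=240$, then $\rho=10$ and every companion has 480 roots. By Lemma \ref{siegel} this forces $d=1$. Thus $N\cong U\oplus E_8(-1)$.
\end{remark}

\section{Examples}\label{examples}

\subsection{The hypersurface $X_{42}\subset\PP(1,1,6,14,21)$}\label{X42}

This is one of the 95 families of terminal Fano hypersurfaces \cite{IanoFletcher}. Take
\[
X=\{x_0^{42}+x_1^{42}+x_2^7+x_3^3+x_4^2=0\}.
\]
Here $|-K_X|$ is the pencil spanned by $x_0$ and $x_1$, so $g=0$, and the elephant $\{x_0=0\}$ is quasi-smooth. The number $h^{1,2}(X)$ is the dimension of the degree 41 part of the Jacobian ring. A basis is given by the monomials $x_0^ix_1^jx_2^kx_3^l$ of degree 41 with $i,j\le40$, $k\le5$ and $l\le1$. Listing $l=0$ and $l=1$ by increasing $k$, we find
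\[
h^{1,2}(X)=(40+36+30+24+18+12)+(28+22+16+10+4)=240 .
\]
So $b_3=480$ for this member, and hence for all quasi-smooth members of the family.

\subsection{Comparison with known Hodge numbers}

Let $X$ be a smooth Fano 3-fold with Picard group generated by $-K_X$. Then $N=\langle2g-2\rangle$, and the orthogonal complement of a primitive vector of square $2g-2$ in $E_8$ is a companion. Table \ref{table} compares the bound of Theorem \ref{main}, \ref{C} with the Hodge numbers in \cite{IP,BF}, for $2\le g\le8$ and for two singular hypersurfaces. Equality holds in seven of the nine cases.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$X$ & $\rho$ & Roots of $W$ & $R(W)$ & Bound & $h^{1,2}+g$\\
\hline\hline
smooth, $g=2$ & 1 & $E_7$ & 126 & 54 & $52+2$\\ \hline
smooth, $g=3$ & 1 & $D_7$ & 84 & 33 & $30+3$\\ \hline
smooth, $g=4$ & 1 & $E_6+A_1$ & 74 & 28 & $20+4$\\ \hline
smooth, $g=5$ & 1 & $A_7$ & 56 & 19 & $14+5$\\ \hline
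smooth, $g=6$ & 1 & $D_6$ & 60 & 21 & $10+6$\\ \hline
smooth, $g=7$ & 1 & $D_5+A_2$ & 46 & 14 & $7+7$\\ \hline
smooth, $g=8$ & 1 & $A_6+A_1$ & 44 & 13 & $5+8$\\ \hline
$X_{12}\subset\PP(1,1,1,4,6)$ & 2 & $E_8$ & 240 & 112 & $111+1$\\ \hline
$X_{42}\subset\PP(1,1,6,14,21)$ & 10 & $E_8+E_8$ & 480 & 240 & $240+0$\\ \hline
\end{tabular}
\medskip
\caption{The bound $\frac12R(W)+\rho-10$ in some known families}\label{table}
\end{table}

\section{A bound in terms of the degree and the basket}\label{hilbert}

For the Fano 3-folds whose class group is generated by $-K_X$, the numbers $\rho$ and $d$ depend only on data recorded in \cite{grdb}. So the next result applies to a candidate in any codimension, whether or not its equations are known.

\begin{theorem}\label{basket}
Let $(X,S)$ be a quasi-smooth pair with $g\ge0$ and $\Cl(X)=\Z\cdot K_X$. Let $r_1,\dots,r_k$ be the indices of its singular points, and $\mu=\sum(r_i-1)$. Then $\rho=\mu+1$, $d=(-K_X)^3\prod r_i$, and
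\[
h^{1,2}(X)+g\le\mu-9+\max\Big\{24,\ \frac{368}{\sqrt d}\Big\}.
\]
In particular $h^{1,2}(X)+g\le33$ whenever $d\ge236$.
\end{theorem}

\begin{proof}
Consider $X$ and $S$ as stacks. Their relative integral cohomology is $H^*_c(V,\Z)$. As $V$ is a smooth affine 3-fold, this vanishes in degree 2 and is torsion free in degree 3. Removing the finitely many stacky points does not change $H^2$. So, if $E\subset H^2(\tS,\Z)$ is the span of the exceptional curves, the restriction
\[
\Cl(X)=H^2(X_{\mathrm{reg}},\Z)\longrightarrow H^2(S_{\mathrm{reg}},\Z)=H^2(\tS,\Z)/E
\]
is injective with torsion free cokernel. Hence $N/E$ is freely generated by $-K_X|_S$, whose self-intersection on $S$ is $(-K_X)^3$. Since $E=\bigoplus A_{r_i-1}(-1)$, the formulas for $\rho$ and $d$ follow.

By Lemma \ref{siegel}, some companion has at most $735/\sqrt d$ roots, and we apply Theorem \ref{main}, \ref{C}. If $d\ge236$ the bound is $\mu+15$. This is at most 33 unless $\rho=20$, and in that case \ref{B} applies.
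\end{proof}

\section{Appendix}

\subsection{Companions with few roots}

Put $c(m)=(2\pi)^{m/2}/(m/2-1)!$, where the factorial is defined by the gamma function.

\begin{lemma}\label{siegel}
There is a companion $W$ of $N$ with
\[
R(W)\le\frac{\zeta(2)}{\zeta(3)}\cdot\frac{c(\rho+6)}{\sqrt d}<\frac{735}{\sqrt d}.
\]
It satisfies $R(W)<420$ if $\rho\ge11$, and $R(W)<480$ if $\rho=10$ and $d\ge2$.
\end{lemma}

\begin{proof}
Let $m=\rho+6$ and $Q(x)=x^2/2$. By Siegel's theorem \cite{Siegel}, the weighted mean of $R(W)$ over the genus of companions is
\[
\frac{c(m)}{\sqrt d}\prod_p\delta_p,\qquad \delta_p=\lim_{j\to\infty}p^{-j(m-1)}\,\#\{x\in W/p^jW: Q(x)\equiv1 \bmod p^j\}.
\]
The discriminant group of $W$ has at most $\rho$ generators. So for each $p$ we can write $W\otimes\Z_p=W_0\oplus W_1$, with $W_0$ even unimodular of rank 6. The density with which $W_0$ represents $y\in\Z_p$ is
\[
(1-\varepsilon p^{-3})\sum_{j=0}^{v_p(y)}(\varepsilon p^{-2})^j\ \le\ \frac{1-p^{-3}}{1-p^{-2}},
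\]
where $\varepsilon=1$ if $W_0$ is split and $\varepsilon=-1$ otherwise. The number $\delta_p$ is the mean of this density over $y=1-Q(x_1)$, for $x_1\in W_1$. Hence $\prod_p\delta_p\le\zeta(2)/\zeta(3)<1.3685$. Some companion has no more roots than the mean.

For the numerical statements we use $c(m+2)=4\pi c(m)/m$ and
\[
c(13)<536,\quad c(14)<537,\quad c(16)<482,\quad c(17)<434,\quad c(18)<379,\quad c(24)<95 .
\]
Thus $c(m)<537$ for all $m$, and $c(m)<434$ for $m\ge17$. If $\rho\ge11$ and $d\ge2$, we get $R(W)<1.3685\cdot434/\sqrt2<420$. If $\rho\ge11$ and $d=1$, then $\rho=18$ and $R(W)<131$. If $\rho=10$ and $d\ge2$, we get $R(W)<467$.
\end{proof}

\end{document}
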